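\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Closed magnetic geodesics and exceptional energies]{On contractible closed magnetic geodesics on orbifolds and exceptional energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

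\subjclass[2020]{37J46, 53C22, 57R18, 58E05.}
\keywords{Magnetic flows, periodic orbits, orbifolds, Ma\~n\'e critical value.}

\begin{abstract}
We prove that every magnetic system on a closed non-aspherical orbifold has a contractible closed magnetic geodesic for almost every energy. This removes the rational hypothesis from a theorem of Asselle and Schm\"aschke. We then show that ``almost every'' cannot be replaced by ``every'', even on manifolds: for each $n\geq 2$ there is a real-analytic exact magnetic system on $S^1\times S^n$ with an energy level that carries no contractible closed magnetic geodesic. A second example, on a flat two-torus, has such a level strictly below the Ma\~n\'e critical value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:introduction}

Let $(M,g_M)$ be a closed Riemannian orbifold, always assumed connected, effective and of positive dimension. Let $\sigma$ be a closed two-form on $M$, and define the Lorentz force $Y$ by $\sigma(v,w)=\langle Yv,w\rangle$. A \emph{magnetic geodesic} for $(g_M,\sigma)$ is a curve $\mu$ whose lifts to orbifold charts solve
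\[
\nabla_t\dot\mu=Y\dot\mu .
\]
Its \emph{energy} $k=\frac12|\dot\mu|^2$ is constant, and it is \emph{closed} if $(\mu,\dot\mu)$ is a periodic curve in $TM$. We ask which energies $k>0$ carry a contractible closed magnetic geodesic. We call $M$ \emph{non-aspherical} if the orbifold homotopy group $\pi_j^\orb(M)$ is non-trivial for some $j\geq2$.

On manifolds the question goes back to Novikov \cite{Nov}. Building on work of Contreras \cite{Con} and Merry \cite{Mer}, Asselle and Benedetti \cite{AB} proved existence for almost every energy on non-aspherical manifolds. Recently Assenza, Benedetti and Macarini \cite{ABM} proved existence for every sufficiently low energy on any closed manifold with $\sigma\neq0$. On orbifolds, the case $\sigma=0$ was studied by Guruprasad and Haefliger \cite{GH}. For general $\sigma$, Asselle and Schm\"aschke \cite{AS} obtained almost every energy when $\pi_j^\orb(M)\otimes\Q\neq0$ for some $j\geq 2$, and also when $M$ is not developable. They expected non-asphericity to suffice, but their minimax class does not detect torsion. Our first result confirms their expectation.

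\begin{thm}\label{thm:main}
Let $(M,g_M)$ be a closed non-aspherical Riemannian orbifold and let $\sigma$ be a closed two-form on $M$. Then almost every energy $k>0$ carries a contractible closed magnetic geodesic for $(g_M,\sigma)$.
\end{thm}

Flat tori with $\sigma=0$ show that the topological hypothesis cannot be dropped. Theorem \ref{thm:main} also contains the other magnetic results of \cite{AS}. Indeed, Lytchak \cite{Lyt} proved that an orbifold all of whose homotopy groups vanish is a manifold, so the universal cover of an aspherical orbifold is a contractible manifold. This gives the following

\begin{cor}
The conclusion of Theorem \ref{thm:main} holds if $M$ is not developable, if $\pi_1^\orb(M)$ is finite, or if the lift of $\sigma$ to the universal cover is not exact.
\end{cor}

We deduce Theorem \ref{thm:main} from a more precise statement involving the \emph{Ma\~n\'e critical value} $c_u\in[0,+\infty]$, which is defined in \eqref{eq:mane} below. For manifolds this statement is known \cite{Con,Mer,AB}.

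\begin{thm}\label{thm:refined}
Let $(M,g_M)$ be a closed Riemannian orbifold and let $\sigma$ be a closed two-form on $M$. There is a contractible closed magnetic geodesic of energy $k$
\begin{enumerate}[i)]
\item for almost every $k\in(0,c_u)$, with no assumption on $M$;
\item for every $k>c_u$, if $M$ is non-aspherical.
\end{enumerate}
\end{thm}

The statement one would most like to have is Theorem \ref{thm:main} for \emph{every} energy. For manifolds this is left as an open problem in \cite{AB}, and the corresponding question for the range $(0,c_u)$ is listed as open in \cite{ABM}. The classical level without closed orbits, the horocycle flow \cite{Gin96}, answers neither question, because it lives on an aspherical manifold and has energy $c_u$. We answer both questions on contractible orbits in the negative.

\begin{thm}\label{thm:sphere}
For every $n\geq2$ there are a real-analytic metric $g_M$ and a real-analytic one-form $\lambda$ on $M=S^1\times S^n$ such that $(g_M,d\lambda)$ has no contractible closed magnetic geodesic of energy $\frac12$. For this system $c_u=\frac12$.
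\end{thm}

\begin{thm}\label{thm:torus}
There is a smooth one-form $\lambda$ on a flat two-torus $(M,g_M)$ such that $(g_M,d\lambda)$ has $c_u=\frac92$ and has no contractible closed magnetic geodesic of energy $2$.
\end{thm}

Since $\pi_n(S^1\times S^n)\otimes\Q\neq0$, Theorem \ref{thm:sphere} shows that exceptional energies occur already under the hypotheses of \cite{AS} and of \cite{AB}. It also shows that part ii) of Theorem \ref{thm:refined} fails at $k=c_u$. Theorem \ref{thm:torus} shows that part i) does not hold for every energy.

The proof of Theorem \ref{thm:refined} follows the scheme of \cite{Con,AB}, which rests on Struwe's monotonicity argument \cite{Str}. As in \cite{AS} we write $M=Q/G$, but we work with paths in $Q$ that close up to a variable element of $G$. Such path spaces are familiar from the work of Grove \cite{Gro}. Ours detects all the higher orbifold homotopy groups and has no gauge symmetry.

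For Theorem \ref{thm:sphere} we start from a system on $\R^{n+1}$ built from harmonic oscillators with incommensurable frequencies. We arrange that all its periodic orbits run through the origin, remove the origin, and divide by a dilation. The general idea of starting with very few periodic orbits, as in Katok's examples \cite{Kat}, and then trapping them is borrowed from the counterexamples to the Hamiltonian Seifert conjecture \cite{Gin00}. The plugs used there do not preserve the class of magnetic systems, and we use none. For Theorem \ref{thm:torus} we force every orbit to drift. Drift was used to exclude closed orbits on the non-compact plane in \cite{KL,ABM}.

\begin{rem}
Both examples have non-contractible closed orbits on the exceptional level, as is unavoidable for exact forms on surfaces \cite{CMP}. We do not decide whether a subcritical level can be free of all closed orbits. Nor do we decide whether exceptional levels exist on simply connected manifolds, or below $c_u$ on non-aspherical ones.
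\end{rem}

The paper is organized as follows.
\begin{itemize}
\item In Section \ref{s:orbifolds} we describe a model for the loop space of an orbifold.
\item In Section \ref{s:functional} we define the functional $\Sb_k$ and establish its properties.
\item In Section \ref{s:existence} we prove Theorems \ref{thm:main} and \ref{thm:refined}.
\item In Section \ref{s:sphere} we prove Theorem \ref{thm:sphere}.
\item In Section \ref{s:torus} we prove Theorem \ref{thm:torus}.
\end{itemize}

\section{Orbifolds and their loops}
\label{s:orbifolds}

We refer to \cite[Chapter 1]{ALR} for background. Let $Q$ be a connected component of the orthonormal frame bundle of $M$, and let $G\subset \mathrm O(\dim M)$ be the subgroup preserving it. Then $Q$ is a closed manifold, $G$ acts on it with finite stabilizers, and $M=Q/G$. By definition $\pi_j^\orb(M)=\pi_j(BM)$, where $BM=Q\times_GEG$.

Fix a bi-invariant metric on $G$. Together with the Levi-Civita connection it gives a $G$-invariant metric on $Q$ for which the local projections to orbifold charts are Riemannian submersions. Vectors tangent to the $G$-orbits are \emph{vertical}, and vectors orthogonal to the orbits are \emph{horizontal}. We denote the pull-back of $\sigma$ to $Q$ again by $\sigma$, and its Lorentz force again by $Y$. This form is \emph{basic}: it is $G$-invariant and vanishes when one argument is vertical.

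Our loop space is
\[
\Lambda:=\big\{x=(\gamma,g)\in W^{1,2}([0,1],Q)\times G\ \big|\ \gamma(1)=g\gamma(0)\big\}.
\]
The map $\gamma\mapsto(\gamma(0),\gamma(1))$ is a submersion, so $\Lambda$ is a closed Hilbert submanifold of the product. It is complete for the metric induced by $\int_0^1(|\xi|^2+|\nabla_t\xi|^2)\,dt$ and by the metric of $G$ (see \cite[Section 2.3]{Kli} for path manifolds). Since the action is locally free, a tangent vector at $(\gamma,g)$ is the same as a $W^{1,2}$ vector field $\xi$ along $\gamma$ such that
\begin{equation}\label{eq:tangent}
\xi(1)-g_*\xi(0)\ \text{ is vertical.}
\end{equation}
Define $\ev:\Lambda\to Q$ by $\ev(\gamma,g)=\gamma(0)$, and $\iota:Q\to\Lambda$ by $\iota(q)=(q,e)$, where $q$ is regarded as a constant path. Let $\Lambda_0$ be the component of $\Lambda$ containing $\iota(Q)$. Elements of $\Lambda$ project to orbifold loops in $M$, and paths in $\Lambda$ project to homotopies. Hence elements of $\Lambda_0$ give contractible loops. We fix a point $q_0\in Q$ and write $B^j$ for the closed $j$-ball.

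\begin{lem}\label{lem:topology}
Suppose that $\pi_{j+1}^\orb(M)\neq0$ for some $j\geq1$. Then there is a map $v:(B^j,\partial B^j)\to(\Lambda_0,\iota(q_0))$ that is non-trivial in $\pi_j(\Lambda_0)$ and satisfies $\ev\circ v\equiv q_0$.
\end{lem}

\begin{proof}
Let $F=\ev^{-1}(q_0)$. Replacing $W^{1,2}$ paths by continuous ones does not change the weak homotopy types of $F$ and $\Lambda$, and it makes $\ev$ a fibration. Since $\iota$ is a section, $\pi_j(F)\to\pi_j(\Lambda)$ is injective. Now $F$ is the homotopy fibre of the orbit map $G\to Q$, $g\mapsto gq_0$. Up to homotopy, this map is the inclusion of a fibre of the bundle $Q\times EG\to BM$. Therefore $F$ is weakly equivalent to the based loop space of $BM$, and $\pi_j(F)\cong\pi_{j+1}^\orb(M)\neq0$.
\end{proof}

\section{The functional $\Sb_k$}
\label{s:functional}

For $x=(\gamma,g)\in\Lambda$ set
\[
\ell(x):=\Big(\int_0^1|\dot\gamma|^2\,dt\Big)^{1/2},\qquad \tau_x(\xi):=\int_0^1\sigma(\dot\gamma,\xi)\,dt.
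\]
The function $\ell$ is continuous and bounds the length of $\gamma$. On $\{\ell>0\}$ it is smooth and satisfies $|d\ell|\leq1$.

The one-form $\tau$ is closed. To see this, take a smooth family $(\gamma_r,g_r)$ with $r\in B^2$ and put $\Gamma(r,t)=\gamma_r(t)$. By Stokes' theorem,
\[
\int_{\partial B^2}\tau=\pm\int_{\partial B^2\times[0,1]}\Gamma^*\sigma=\pm\int_{B^2}\big(\Gamma(\cdot,1)^*\sigma-\Gamma(\cdot,0)^*\sigma\big).
\]
The last integrand vanishes, because $\Gamma(r,1)=g_r\Gamma(r,0)$ and $\sigma$ is basic.

Let $\tL$ be the universal cover of $\Lambda_0$ with the lifted complete metric, and let $x_0\in\tL$ lie over $\iota(q_0)$. Functions and forms on $\Lambda_0$ are tacitly lifted to $\tL$. Let $\Phi:\tL\to\R$ be the primitive of $\tau$ with $\Phi(x_0)=0$. We define
\begin{equation}\label{eq:mane}
\Sb_k:=\sqrt{2k}\,\ell+\Phi,\qquad c_u:=\inf\big\{k\geq0\ \big|\ \Sb_k\geq0\text{ on }\tL\big\},
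\end{equation}
with $\inf\emptyset=+\infty$. Thus $\Sb_k$ is the free-period action minimized over the period, a reduction that is also used in \cite{ABM}. In this section and the next we abbreviate $s=\sqrt{2k}$.

\begin{rem}
Suppose that $M$ is a manifold and $\sigma=d\lambda$. Then $\Phi(x)=-\int_\mu\lambda$, where $\mu$ is the projection of $\gamma$. Moreover $\ell(x)\geq\mathrm{length}(\mu)$, with equality for horizontal lifts of constant speed. Hence $c_u$ is the usual critical value of the universal cover:
\begin{equation}\label{eq:maneexact}
\sqrt{2c_u}=\sup\Big\{\frac{1}{\mathrm{length}(\mu)}\int_\mu\lambda\ \Big|\ \mu\text{ a non-constant contractible loop}\Big\}.
\end{equation}
\end{rem}

\begin{lem}\label{lem:critical}
Let $k>0$. If $\Sb_k$ has a critical point in $\{\ell>0\}$, then there is a contractible closed magnetic geodesic of energy $k$.
\end{lem}

\begin{proof}
Let the critical point lie over $(\gamma,g)$. For all $\xi$ satisfying \eqref{eq:tangent} we have
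\begin{equation}\label{eq:differential}
0=d\Sb_k(\xi)=\frac s\ell\int_0^1\langle\dot\gamma,\nabla_t\xi\rangle\,dt+\int_0^1\sigma(\dot\gamma,\xi)\,dt.
\end{equation}
Taking $\xi$ that vanish at the endpoints, we find that $\gamma$ is smooth and $\frac s\ell\nabla_t\dot\gamma=Y\dot\gamma$. In particular $|\dot\gamma|\equiv\ell$. Integration by parts then gives
\[
\langle\dot\gamma(1),\xi(1)\rangle=\langle\dot\gamma(0),\xi(0)\rangle
\]
for all $\xi$ as in \eqref{eq:tangent}. So $\dot\gamma(1)$ is horizontal and equals $g_*\dot\gamma(0)$.

Every fundamental vector field $\underline X$ is Killing and satisfies $\sigma(\dot\gamma,\underline X)=0$. Hence $\langle\dot\gamma,\underline X\rangle$ is constant, and $\gamma$ is horizontal throughout. Extend it smoothly by $\gamma(t+1)=g\gamma(t)$. Under a Riemannian submersion, the acceleration of a horizontal curve projects to the acceleration of its image. Therefore $t\mapsto\gamma(st/\ell)$ projects to a closed magnetic geodesic of speed $s$. It is contractible because $(\gamma,g)\in\Lambda_0$.
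\end{proof}

\subsection{Short loops}
The set $\{\ell=0\}$ consists of all pairs $(q,g)$ with $gq=q$, and so is in general larger than $\iota(Q)$. The next lemma treats all of its components at once.

\begin{lem}\label{lem:short}
There are $\delta_0,C>0$ such that $\V:=\{\ell<\delta_0\}\subset\Lambda$ has the following properties.
\begin{enumerate}[i)]
\item On $\V$ the form $\tau$ has a primitive $\psi$ with $|\psi|\leq C\ell^2$.
\item If $\V_0$ is the component of $\V$ containing $\iota(Q)$, then the inclusion $\V_0\to\Lambda$ is homotopic to $\iota\circ\ev$ relative to $\iota(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\g$ be the Lie algebra of $G$. Since the action is locally free and $Q$ is compact, there are $r_0,C_1>0$ such that $\exp$ embeds the closed $r_0$-ball of $\g$ and
\begin{equation}\label{eq:locallyfree}
|X|\leq C_1\,\dist(q,\exp(X)q)\qquad\text{for all }q\in Q,\ |X|\leq r_0.
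\end{equation}

i) There are finitely many stabilizers up to conjugacy. Let $\nu$ be a common multiple of their orders. If $\ell(\gamma_i,g_i)\to0$, then every limit point of $(g_i)$ fixes a point of $Q$, so $g_i^\nu\to e$. Hence, for $\delta_0$ small, every $x=(\gamma,g)\in\V$ satisfies $g^\nu=\exp(X)$ with $|X|<r_0$. By \eqref{eq:locallyfree} we have $|X|\leq C_1\nu\,\ell(x)$.

Concatenate the paths $\gamma,g\gamma,\dots,g^{\nu-1}\gamma$ and the vertical arc $t\mapsto\exp((1-t)X)\gamma(0)$. The result is a closed loop $\hat x$ in $Q$ of length $O(\ell(x))$. For $\delta_0$ small it lies in a convex ball, where $\sigma$ has a primitive $\lambda$. Put
\[
\psi(x):=-\frac1\nu\int_{\hat x}\lambda.
\]
This is $-1/\nu$ times the integral of $\sigma$ over the geodesic cone on $\hat x$ with vertex $\gamma(0)$. So it does not depend on the choices, and it is $O(\ell(x)^2)$.

A variation $\xi$ of $x$ induces a variation $\hat\xi$ of $\hat x$, and $\nu\, d\psi(\xi)=\int\sigma(\dot{\hat x},\hat\xi)\,dt$. On the piece $g^i\gamma$, the field $\hat\xi$ is $g^i_*\xi$ plus a vertical field, so this piece contributes $\tau(\xi)$. The vertical arc contributes nothing. Thus $d\psi=\tau$.

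ii) Assume also that $C_1\delta_0<r_0$. By \eqref{eq:locallyfree}, the condition that $g=\exp(X)$ with $|X|<r_0$ is both open and closed in $\V$. So it holds on $\V_0$, with $|X|\leq C_1\ell(x)$. The homotopy
\[
(\gamma,\exp X)\longmapsto\big(t\mapsto\exp(-rtX)\gamma(t),\ \exp((1-r)X)\big),\qquad r\in[0,1],
\]
ends at pairs $(\gamma',e)$, where $\gamma'$ is a loop of length $O(\delta_0)$ based at $\gamma(0)$. Now contract $\gamma'$ to $\gamma(0)$ along shortest geodesics. Both steps fix $\iota(Q)$ pointwise.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $0<\delta<\delta_0$ with $C\delta\leq s/2$, and consider a continuous path in $\tL$ starting at $x$.
\begin{enumerate}[i)]
\item If $x=x_0$ and the path stays in $\{\ell<\delta\}$, then $\Sb_k\geq0$ along it.
\item If $\ell(x)\leq\delta/6$ and the path meets $\{\ell\geq\delta\}$, then it contains a point at which $\Sb_k\geq\Sb_k(x)+s\delta/4$.
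\end{enumerate}
\end{lem}

\begin{proof}
As long as the path stays in $\{\ell\leq\delta\}$, the function $\Phi-\psi$ is equal to a constant $a$, and
\[
a+\tfrac12s\ell\leq\Sb_k\leq a+\tfrac32s\ell .
\]
In case i) we have $a=0$. In case ii) we have $\Sb_k(x)\leq a+s\delta/4$, while $\Sb_k\geq a+s\delta/2$ at the first point with $\ell=\delta$.
\end{proof}

\subsection{The Palais--Smale condition}

\begin{lem}\label{lem:PS}
Let $k>0$ and $0<a<b$. If $\Sb_k$ has no critical point in $\{\ell>0\}$, then $|d\Sb_k|$ is bounded away from zero on $\{a\leq\ell\leq b\}$.
\end{lem}

\begin{proof}
The form $d\Sb_k=s\,d\ell+\tau$ descends to $\Lambda_0\cap\{\ell>0\}$. So it suffices to show that a sequence $(\gamma_i,g_i)\in\Lambda_0$ with $a\leq\ell\leq b$ and $|d\Sb_k|\to0$ has a convergent subsequence.

Embed $Q$ isometrically in $\R^d$, and let $\Pi_q$ be the orthogonal projection onto $T_qQ$. After passing to a subsequence, $g_i\to g$, and $\gamma_i\to\gamma$ uniformly and weakly in $W^{1,2}$. Let $\eta_i:[0,1]\to\R^d$ be the affine map that agrees with $\gamma_i-\gamma$ at $0$ and $1$. Then $\eta_i\to0$ in $C^1$. The vector fields
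\[
\xi_i:=\Pi_{\gamma_i}(\gamma_i-\gamma-\eta_i)
\]
vanish at the endpoints, are bounded in $W^{1,2}$, and tend to zero uniformly. Moreover $\dot\xi_i-\Pi_{\gamma_i}(\dot\gamma_i-\dot\gamma)\to0$ in $L^2$. Thus $\tau(\xi_i)\to0$ and $d\Sb_k(\xi_i)\to0$. The formula for $d\Sb_k$ in \eqref{eq:differential} now yields $\int_0^1\langle\dot\gamma_i,\dot\gamma_i-\dot\gamma\rangle\,dt\to0$. Together with weak convergence, this gives $\gamma_i\to\gamma$ in $W^{1,2}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:refined}}
\label{s:existence}

\subsection{A minimax principle}
Let $j\geq1$, let $u_0:B^j\to\tL$ be continuous, and let $\P$ be the set of maps homotopic to $u_0$ relative to $\partial B^j$. Put
\[
c(k):=\inf_{u\in\P}\max\Sb_k\circ u .
\]
We call $\P$ \emph{admissible at $k$} if
\begin{enumerate}[(a)]
\item $x_0\in u_0(\partial B^j)$ and $\Sb_k\leq0$ on $u_0(\partial B^j)$;
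\item there is $\delta>0$ such that $\max\ell\circ u\geq\delta$ for all $u\in\P$.
\end{enumerate}

\begin{prop}\label{prop:minimax}
Let $\P$ be admissible at $k>0$. Suppose there are $L>0$, positive numbers $\e_i\to0$ and maps $u_i\in\P$ such that
\[
\max\Sb_k\circ u_i\leq c(k)+\e_i,\qquad \ell\circ u_i\leq L\ \text{ on }\ Z_i:=\{\Sb_k\circ u_i\geq c(k)-\e_i\}.
\]
Then there is a contractible closed magnetic geodesic of energy $k$.
\end{prop}

\begin{proof}
Decrease $\delta$ in (b) so that Lemma \ref{lem:barrier} applies. Part ii) of that lemma, with $x=x_0$, gives $c:=c(k)\geq s\delta/4>0$.

If $2\e_i<s\delta/4$, then $\ell\circ u_i>\delta/6$ on $Z_i$. Otherwise we could join a point of $Z_i$ with $\ell\circ u_i\leq\delta/6$ to a point of $B^j$ with $\ell\circ u_i\geq\delta$. The same lemma would then give $\max\Sb_k\circ u_i\geq c-\e_i+s\delta/4>c+\e_i$.

Suppose that the conclusion fails. By Lemmas \ref{lem:critical} and \ref{lem:PS}, there is $\kappa>0$ with $|d\Sb_k|\geq\kappa$ on $\{\delta/24\leq\ell\leq L+2\}$. Choose a locally Lipschitz function $\chi:\tL\to[0,1]$ that is supported in $\{\delta/24<\ell<L+2,\ \Sb_k>0\}$ and equals $1$ on $\{\delta/12\leq\ell\leq L+1,\ \Sb_k\geq c/2\}$. The vector field
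\[
-\chi\,\frac{\grad\Sb_k}{|\grad\Sb_k|}
\]
has norm at most one, so it has a complete flow $\varphi_t$. This flow does not increase $\Sb_k$. By (a) it fixes $u_0(\partial B^j)$, so it preserves $\P$.

Let $t_0=\min\{\delta/12,1\}$ and let $i$ be large. Since $|d\ell|\leq1$, a flow line starting in $u_i(Z_i)$ stays in $\{\delta/12\leq\ell\leq L+1\}$ up to time $t_0$. Along it $\Sb_k$ either falls below $c/2$ or decreases by at least $\kappa t_0$. Therefore
\[
\max\Sb_k\circ\varphi_{t_0}\circ u_i\leq\max\{c-\e_i,\ c/2,\ c+\e_i-\kappa t_0\}<c
\]
for large $i$. This contradicts the definition of $c$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:refined} i)]
Fix $k_1\in(0,c_u)$ and choose $x_1\in\tL$ with $\Sb_{k_1}(x_1)<0$. Let $\P$ be the class of paths from $x_0$ to $x_1$. For $0<k\leq k_1$ we have $\Sb_k(x_1)<0$, so $\P$ is admissible at $k$ by Lemma \ref{lem:barrier} i).

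The function $c$ is non-decreasing on $(0,k_1)$, hence differentiable almost everywhere. Let $k$ be a point of differentiability, take $k_i\downarrow k$, and put $\eta_i=\sqrt{2k_i}-\sqrt{2k}$. There is $K\geq0$ such that $c(k_i)\leq c(k)+K\eta_i$ for all $i$. Choose $u_i\in\P$ with $\max\Sb_{k_i}\circ u_i\leq c(k_i)+\eta_i$, and set $\e_i=(K+1)\eta_i$. Then $\Sb_k\circ u_i\leq\Sb_{k_i}\circ u_i\leq c(k)+\e_i$. On $Z_i$ we have
\[
\ell\circ u_i=\frac{\Sb_{k_i}\circ u_i-\Sb_k\circ u_i}{\eta_i}\leq2(K+1).
\]
So Proposition \ref{prop:minimax} applies. Letting $k_1$ increase to $c_u$ along a sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined} ii)]
Let $k>c_u$. Since $c_u$ is finite, $\Sb_{c_u}\geq0$, and so
\begin{equation}\label{eq:coercive}
\Sb_k\geq\big(\sqrt{2k}-\sqrt{2c_u}\big)\,\ell .
\end{equation}
A deck transformation of $\tL$ preserves $\ell$ and changes $\Phi$ by a constant. Since $\Sb_k$ is bounded below, this constant is zero. Thus $\Sb_k=0$ at every point over $\iota(q_0)$.

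Take $v$ as in Lemma \ref{lem:topology}, and let $u_0$ be a lift of $v$ with $x_0\in u_0(\partial B^j)$. Then (a) holds. To prove (b), suppose that some $u\in\P$ has $\ell\circ u<\delta_0$ everywhere. Its projection $\bar u$ to $\Lambda_0$ then takes values in $\V_0$. By Lemma \ref{lem:short} ii) we have homotopies
\[
v\simeq\bar u\simeq\iota\circ\ev\circ\bar u\simeq\iota\circ\ev\circ v\equiv\iota(q_0)
\]
relative to $\partial B^j$. This contradicts the choice of $v$, so $\P$ is admissible at $k$. By \eqref{eq:coercive}, any minimizing sequence in $\P$ satisfies the hypotheses of Proposition \ref{prop:minimax}.
\end{proof}

Theorem \ref{thm:main} follows by combining the two parts of Theorem \ref{thm:refined}.

\section{Proof of Theorem \ref{thm:sphere}}
\label{s:sphere}

\subsection{Constructing the system}
Let $n\geq2$ and $\e:=10^{-5}$. Choose positive numbers $a_1,\dots,a_n$ with
\[
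1\leq a_j^2\leq1+\e,\qquad a_i/a_j\notin\Q\ \text{ for }i\neq j.
\]
Let $E:=(\R^n\times\R)\setminus\{0\}$, with coordinates $(w,z)$ and dual coordinates $(\xi,\zeta)$. For $r>0$ put $D_r(w,z):=(rw,r^2z)$, and define
\[
\rho:=(|w|^4+4z^2)^{1/4},\qquad V:=\sum_{j=1}^na_j^2w_j^2 .
\]
The hypersurface $\{\rho=1\}$ is an $n$-sphere that meets each orbit of the dilations $D_r$ once and transversally. So $M:=E/\langle D_2\rangle$ is diffeomorphic to $S^1\times S^n$, and $E$ is its universal cover. On $T^*E$ we define
\[
N:=\tfrac12\big(|\xi|^2+V\zeta^2\big),\qquad p:=w\cdot\xi+2z\zeta,\qquad H:=N+\frac{p^2}{2\rho^2}-\zeta .
\]
The function $p$ generates the lifted dilations $(w,z,\xi,\zeta)\mapsto(rw,r^2z,\xi/r,\zeta/r^2)$. Under these, $N$ and $H$ are multiplied by $r^{-2}$.

\begin{lem}\label{lem:magnetic}
There are a real-analytic metric $g_M$ and a real-analytic one-form $\lambda$ on $M$, with $|\lambda|\equiv1$, that have the following property. If $(g_M,d\lambda)$ has a contractible closed magnetic geodesic of energy $\frac12$, then $H$ has a periodic orbit in $H^{-1}(0)$.
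\end{lem}

\begin{proof}
The quadratic form $2N+p^2/\rho^2$ is positive definite on each cotangent space. This is clear for $w\neq0$, and for $w=0$ the form equals $|\xi|^2+2|z|\zeta^2$. Let $g_0$ be the dual metric on $E$, and set
\[
f:=g_0(\partial_z,\partial_z),\qquad\lambda:=-g_0(\partial_z,\cdot),\qquad g_M:=fg_0 .
\]
We have $D_r^*g_0=r^2g_0$ and $dD_r(\partial_z)=r^2\partial_z$, hence $f\circ D_r=r^{-2}f$. So $g_M$ and $\lambda$ are invariant under the dilations and descend to $M$. Also $|\lambda|^2_{g_M}=|\lambda|_{g_0}^2/f=1$. Writing $P=(\xi,\zeta)$, we get
\[
H=\tfrac12|P+\lambda|_{g_0}^2-\tfrac12f=f\cdot\big(\tfrac12|P+\lambda|^2_{g_M}-\tfrac12\big).
\]
The magnetic flow of $(g_M,d\lambda)$ is the Hamiltonian flow of $\frac12|P+\lambda|^2_{g_M}$. Thus its lift to $E$ at energy $\frac12$ is a time change of the flow of $H$ on $H^{-1}(0)$. Finally, contractible closed curves in $M$ lift to closed curves in $E$.
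\end{proof}

We use Poisson brackets with the convention $\dot F=\{F,H\}$. By homogeneity, $\{H,p\}=-2H$ and $\{N,p\}=-2N$. In particular $p$ is constant along orbits in $H^{-1}(0)$. Moreover $\{N,\zeta\}=0$ and $\{N,\rho^{-2}\}=2\rho^{-6}(|w|^2\,w\cdot\xi+2zV\zeta)$. Hamilton's equations therefore give
\begin{equation}\label{eq:hamilton}
\begin{aligned}
\dot w&=\xi+\rho^{-2}p\,w,\qquad\qquad \dot z=V\zeta-1+2\rho^{-2}p\,z,\\
\dot N&=-2\rho^{-2}pN+\rho^{-6}p^2\big(|w|^2\,w\cdot\xi+2zV\zeta\big).
\end{aligned}
\end{equation}

\subsection{Orbits with $p=0$}

\begin{lem}\label{lem:pzero}
There is no periodic orbit in $\{H=0,\ p=0\}$.
\end{lem}

\begin{proof}
On $\{p=0\}$ the Hamiltonian vector fields of $H$ and $N-\zeta$ agree. So along an orbit $\zeta$ is constant, and
\[
\ddot w_j=-a_j^2\zeta^2w_j,\qquad\dot z=V\zeta-1 .
\]
If $\zeta=0$, then $\dot z=-1$ and the orbit is not periodic. Suppose that $\zeta\neq0$ and the orbit is periodic. The frequencies $a_j|\zeta|$ have pairwise irrational ratios, so at most one $w_j$ is not identically zero. Hence $w(t_0)=0$ for some $t_0$. Then $0=p=2z(t_0)\zeta$, so $z(t_0)=0$ as well. This is impossible, because the origin is not in $E$.
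\end{proof}

\subsection{Orbits with $p\neq0$}
On each of these orbits we exhibit a strictly monotone function. Write $F':=\rho^2\dot F$, and put
\[
\alpha:=|w|^2/\rho^2,\qquad\beta:=2z/\rho^2,\qquad m:=w\cdot\xi,\qquad\kappa:=V/|w|^2\in[1,1+\e],
\]
with $\kappa:=1$ where $w=0$. These functions are invariant under the lifted dilations, and $\alpha^2+\beta^2=1$. The functions $(\log\rho)'$ and $\beta'$ are invariant too, and so is $(\log N)'$ where $N>0$. It is therefore enough to estimate them at points of $\{H=0,\ \rho=1\}$, and all the formulas below are written at such a point. There we have
\begin{equation}\label{eq:level}
2N=|\xi|^2+\kappa\alpha\zeta^2,\qquad\zeta=N+\tfrac12p^2,\qquad p=m+\beta\zeta,\qquad m^2\leq\alpha|\xi|^2 .
\end{equation}
In particular $\frac12\alpha\zeta^2\leq N\leq\zeta$, which implies
\begin{equation}\label{eq:bounds}
0\leq\alpha N\leq\alpha\zeta\leq2 .
\end{equation}
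From \eqref{eq:hamilton} we obtain
\begin{align*}
(\log\rho)'&=\alpha\,w\cdot\dot w+\beta\dot z=\alpha m+\beta(\kappa\alpha\zeta-1)+p,\\
\beta'&=2\dot z-2\beta(\log\rho)'=2\alpha^2(\kappa\alpha\zeta-1)-2\alpha\beta m,\\
N'&=-2pN+p^2(\alpha m+\kappa\alpha\beta\zeta).
\end{align*}
Using $p=m+\beta\zeta$, we rewrite these as
\begin{align}
(\log\rho)'&=(1+\alpha)p-\beta+(\kappa-1)\alpha\beta\zeta,\label{eq:rho}\\
\beta'&=-2\alpha^2+2\alpha(\alpha^2\zeta-\beta m)+2(\kappa-1)\alpha^3\zeta,\label{eq:beta}\\
N'&=-p\,\big(2N-\alpha p^2-(\kappa-1)\alpha\beta\zeta p\big).\label{eq:N}
\end{align}

\begin{lem}\label{lem:pnonzero}
Consider an orbit in $H^{-1}(0)$.
\begin{enumerate}[i)]
\item If $|p|\geq\frac32$, then $\log\rho$ is strictly monotone along it.
\item If $0<|p|<\frac32$, then $N>0$, and the function
\[
F:=-\frac{5}{2p}\log N-\beta
\]
is strictly increasing along it.
\end{enumerate}
\end{lem}

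\begin{proof}
i) By \eqref{eq:bounds} and \eqref{eq:rho}, we have $\mathrm{sign}(p)\,(\log\rho)'\geq\frac32-1-2\e>0$.

ii) We first show that
\begin{equation}\label{eq:pN}
p^2\leq100N .
\end{equation}
This is clear if $N\geq1$. If $N\leq1$, then \eqref{eq:level} gives
\[
|p|\leq|m|+\zeta\leq\sqrt{2N}+N+\tfrac34|p|,
\]
so $|p|\leq4(\sqrt2+1)\sqrt N\leq10\sqrt N$. In particular $N>0$, and we may set
\[
\Theta:=1-\frac{\alpha p^2}{2N}.
\]
By \eqref{eq:level} and $\alpha^2+\beta^2=1$,
\[
2\alpha N\Theta=2\alpha N-\alpha^2p^2\geq m^2+\alpha^2\zeta^2-\alpha^2(m+\beta\zeta)^2=(\alpha^2\zeta-\beta m)^2 .
\]
Hence $\Theta\geq0$; for $\alpha=0$ this is trivial. By \eqref{eq:bounds} we also get $|\alpha^2\zeta-\beta m|\leq2\sqrt\Theta$. Inserting this in \eqref{eq:beta} gives
\begin{equation}\label{eq:betaest}
\beta'\leq-2\alpha^2+4\alpha\sqrt\Theta+4\e\leq-\alpha^2+4\Theta+4\e .
\end{equation}
Next, $\alpha\zeta^2\leq2N$ and $\alpha p^2\leq2N$, so $|(\kappa-1)\alpha\beta\zeta p|\leq2\e N$. Thus \eqref{eq:N} gives
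\begin{equation}\label{eq:Nest}
-\frac{(\log N)'}{2p}\geq\Theta-\e .
\end{equation}
Since $p$ is constant along the orbit, \eqref{eq:betaest} and \eqref{eq:Nest} yield
\[
F'\geq\Theta+\alpha^2-9\e .
\]
By \eqref{eq:pN} we have $\Theta\geq1-50\alpha$. So either $\alpha\leq10^{-2}$ and $\Theta\geq\frac12$, or $\alpha^2\geq10^{-4}$. In both cases $F'\geq10^{-4}-9\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Lemmas \ref{lem:pzero} and \ref{lem:pnonzero}, the level $H^{-1}(0)$ has no periodic orbit. By Lemma \ref{lem:magnetic}, there is no contractible closed magnetic geodesic of energy $\frac12$. Since $|\lambda|\equiv1$, formula \eqref{eq:maneexact} gives $c_u\leq\frac12$. Since $M$ is non-aspherical, Theorem \ref{thm:refined} ii) excludes $c_u<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}
\label{s:torus}

\subsection{Constructing the system}
Fix a smooth function $\phi:[0,1]\to[-1,3]$ such that
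\begin{itemize}
\item $\phi(x)=1+e^{-1/x}$ near $0$, and $\phi(x)=-1+e^{-1/(1-x)}$ near $1$;
\item $\phi'>0$ on $(0,\frac12)$, and $\phi'<0$ on $(\frac12,1)$;
\item $\phi(\frac12)=3$ and $\phi''(\frac12)<0$.
\end{itemize}
For $L\geq1$ define a smooth function $A:\R\to[-3,3]$ by
\[
A=\phi\ \text{ on }[0,1],\qquad A=-1\ \text{ on }[1,1+L],\qquad A(x+1+L)=-A(x).
\]
Over one period, $A$ falls from $3$ to $-3$ with a plateau of length $L$ at height $-1$. It then rises back to $3$ with a plateau of length $L$ at height $1$. On $M:=\R^2/((2+2L)\Z\times\Z)$ we take
\[
g_M:=dx^2+dy^2,\qquad\lambda:=-A(x)\,dy .
\]
We have $|\lambda|\leq3$. A suitably oriented rectangle in $\R^2$ with vertical sides of length $R$ on the lines $x=\frac12$ and $x=\frac32+L$ has length $2R+2+2L$, and the integral of $\lambda$ over it is $6R$. So \eqref{eq:maneexact} gives $c_u=\frac92$.

Along a magnetic geodesic in $\R^2$, the momentum $p:=\dot y+A(x)$ is constant. At energy $2$ we have
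\[
\dot y=p-A(x),\qquad\ddot x=A'(x)(p-A(x)),\qquad\dot x^2=4-(p-A(x))^2 .
\]
Suppose that such a curve is closed in $\R^2$. Then $x$ is not constant, since otherwise $\dot y=\pm2$. So $x$ oscillates over the closure of a bounded component $I$ of $\{|p-A|<2\}$, and $A'\neq0$ at both endpoints of $I$. During one oscillation $y$ changes by $2\Delta$, where
\[
\Delta:=\int_If(p-A(x))\,dx,\qquad f(t):=\frac{t}{\sqrt{4-t^2}} .
\]
Thus Theorem \ref{thm:torus} follows from the next proposition.

\subsection{The drift does not vanish}

\begin{prop}
If $L$ is large enough, then $\Delta\neq0$ for all $p$ and $I$ as above.
\end{prop}

\begin{proof}
The isometry $(x,y)\mapsto(x+1+L,-y)$ preserves $\lambda$, changes the signs of $p$ and $\Delta$, and exchanges the two plateaus. If $p\geq3$, then $p-A>0$ almost everywhere, so $\Delta>0$. The value $p=1$ does not occur, because every component of $\{-1<A<3\}$ ends at a maximum of $A$. By the symmetry, only two cases remain:
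\begin{enumerate}[(1)]
\item $-1<p<1$, and $I$ is an interval on which $A$ falls from $p+2$ to $p-2$. It contains a plateau of height $-1$.
\item $1<p<3$, and $I$ is a component of $\{A>p-2\}$. It contains a plateau of height $1$ and a maximum of $A$.
\end{enumerate}
In both cases we write
\[
\Delta=L\,\Delta_0+\Delta_+-\Delta_- .
\]
Here $\Delta_0=f(p+1)$ in case (1) and $\Delta_0=f(p-1)$ in case (2), so $\Delta_0>0$. The terms $\Delta_\pm\geq0$ are the integrals of the positive and negative parts of $f(p-A)$ over the rest of $I$. All three terms are independent of $L$, as are the positive constants $c,C$ below. For $1\leq|t|<2$, the quantity $|f(t)|$ is comparable to $(2-|t|)^{-1/2}$. On monotone branches of $A$ we use $v=A(x)$ as the variable of integration.

\textbf{Step 1: an upper bound for $\Delta_-$.} The part of $I$ off the plateau has length at most $2$, and where $p<A\leq p+\frac32$ the integrand is bounded. The points of $I$ with $A>p+\frac32$ lie on the falling branch with $v>\frac12$ in case (1). In case (2) they lie on the two branches with $v>\frac52$. The maximum of $A$ is non-degenerate, so $|A'|\geq c\sqrt{3-v}$ at all these points. Hence
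\begin{equation}\label{eq:minus}
\Delta_-\leq C+C\int_{1/2}^{\min\{3,p+2\}}\frac{dv}{\sqrt{(p+2-v)(3-v)}}\leq C\big(1+\big|\log|p-1|\big|\big).
\end{equation}

\textbf{Step 2: $p\uparrow1$.} Here $\Delta_0\geq c\,(1-p)^{-1/2}$, which dominates \eqref{eq:minus}.

\textbf{Step 3: $p\downarrow1$.} Put $d=p-1$. On the falling branch just before the plateau of height $-1$, the variable $t=A+1$ satisfies $|A'|=t\log^2t\leq Ct^{3/4}$. Moreover $2-(p-A)=t-d$. For small $d$ we therefore get
\[
\Delta_+\geq c\int_d^{2d}t^{-3/4}(t-d)^{-1/2}\,dt\geq c\,d^{-1/4},
\]
which again dominates \eqref{eq:minus}.

\textbf{Step 4: $p\downarrow-1$.} Now $\Delta_-$ stays bounded by \eqref{eq:minus}. The right endpoint of $I$ approaches a minimum of $A$, near which $|A'|\leq C\sqrt{v+3}$. Hence
\[
\Delta_+\geq c\int_{p-2}^{-5/2}\frac{dv}{\sqrt{(v-p+2)(v+3)}}\longrightarrow+\infty .
\]

By Steps 2--4 there is $d_0>0$, independent of $L\geq1$, such that $\Delta>0$ whenever $0<|p-1|<d_0$ or $-1<p<-1+d_0$. For all other $p$ in cases (1) and (2), we have $\Delta_0\geq f(d_0)>0$, and $\Delta_-$ is uniformly bounded by \eqref{eq:minus}. So $\Delta>0$ for these $p$ too, once $L$ is large enough.
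\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} A.~Adem, J.~Leida and Y.~Ruan, \emph{Orbifolds and stringy topology}, Cambridge Tracts in Mathematics 171, Cambridge University Press, 2007.

\bibitem{AB} L.~Asselle and G.~Benedetti, \emph{The Lusternik--Fet theorem for autonomous Tonelli Hamiltonian systems on twisted cotangent bundles}, J. Topol. Anal. 8 (2016), 545--570.

\bibitem{AS} L.~Asselle and F.~Schm\"aschke, \emph{On geodesic flows with symmetries and closed magnetic geodesics on orbifolds}, Ergodic Theory Dynam. Systems 40 (2020), 1480--1509; arXiv:1711.07755.

\bibitem{ABM} V.~Assenza, G.~Benedetti and L.~Macarini, \emph{Periodic magnetic geodesics with every low energy: existence and localization}, arXiv:2609.21931 (2026).

\bibitem{Con} G.~Contreras, \emph{The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations 27 (2006), 321--395.

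\bibitem{CMP} G.~Contreras, L.~Macarini and G.~P.~Paternain, \emph{Periodic orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. (2004), no.~8, 361--387.

\bibitem{Gin96} V.~L.~Ginzburg, \emph{On the existence and non-existence of closed trajectories for some Hamiltonian flows}, Math. Z. 223 (1996), 397--409.

\bibitem{Gin00} V.~L.~Ginzburg, \emph{The Hamiltonian Seifert conjecture: examples and open problems}, arXiv:math/0004020.

\bibitem{Gro} K.~Grove, \emph{Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics}, J. Differential Geom. 8 (1973), 207--223.

\bibitem{GH} K.~Guruprasad and A.~Haefliger, \emph{Closed geodesics on orbifolds}, Topology 45 (2006), 611--641.

\bibitem{Kat} A.~B.~Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR Izv. 7 (1973), 535--571.

\bibitem{KL} S.~Kirsch and P.~Laurain, \emph{An obstruction to the existence of immersed curves of prescribed curvature}, Potential Anal. 32 (2010), 29--39.

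\bibitem{Kli} W.~Klingenberg, \emph{Riemannian geometry}, 2nd ed., de Gruyter, 1995.

\bibitem{Lyt} A.~Lytchak, \emph{On contractible orbifolds}, Proc. Amer. Math. Soc. 141 (2013), 3303--3304.

\bibitem{Mer} W.~J.~Merry, \emph{Closed orbits of a charge in a weakly exact magnetic field}, Pacific J. Math. 247 (2010), 189--212.

\bibitem{Nov} S.~P.~Novikov, \emph{The Hamiltonian formalism and a many-valued analogue of Morse theory}, Russian Math. Surveys 37 (1982), no.~5, 1--56.

\bibitem{Str} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. 20 (1990), 49--58.

\end{thebibliography}

\end{document}
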